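\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{proc}[theorem]{Procedure}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\cA}{\mathcal{A}}

\title{A Short Proof that Isomorphism of $S_d$-graphs is in FPT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $S_d$-graph is an intersection graph of subtrees of a subdivided star with $d$ rays.
A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} and Hlin\v{e}n\'y proved that isomorphism of $S_d$-graphs can be tested in \textbf{FPT}-time parameterized by~$d$.
We give a short proof by an elementary polynomial-time reduction to isomorphism of ordinary graphs with color classes of size at most~$d!$.
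The main step is to color each vertex of the central clique by the sizes of the minimal attachments containing it.
As a supplement, we show that the same reduction handles $T$-graphs for every tree~$T$.

\medskip\noindent
\textbf{Keywords:} graph isomorphism; $S_d$-graph; chordal graph; bounded color multiplicity; parameterized complexity
\end{abstract}

\section{Introduction}

All graphs in this paper are finite, simple and vertex-colored; an uncolored graph has a single color.
An \emph{isomorphism} is a bijection of vertex sets preserving adjacency, non-adjacency and colors, and $G\simeq H$ means that one exists.
Deciding whether $G\simeq H$ is possible in quasi-polynomial time~\cite{Babai16}, and better bounds are known for many parameterized classes.
An algorithm runs in \textbf{FPT}-time with parameter $k$ if it takes $f(k)\cdot n^{\mathcal O(1)}$ steps for a computable function~$f$.
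A classical parameter admitting such an isomorphism test is the \emph{color multiplicity}, the size of a largest color class~\cite{Babai79,FHL}.

A \emph{representation} of a graph $G$ in a tree $R$ assigns to each vertex $v$ a nonempty subtree $R_v$ so that distinct vertices are adjacent exactly when their subtrees share a node.
The graphs having a representation are the \emph{chordal graphs}~\cite{Gavril}, and those having one in a path are the \emph{interval graphs}.
If $R$ can be chosen as a subdivision of a tree $T$, then $G$ is a \emph{$T$-graph}~\cite{BHT}.
We are mainly concerned with the case $T=S_d$, the star with $d$ rays.

A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} and Hlin\v{e}n\'y~\cite{AH} proved that isomorphism of $S_d$-graphs, given without representations, is in \textbf{FPT} with parameter~$d$.
They remove a central clique, order the remaining components by their attachments in it, and compute the automorphism group of this poset by the algorithm for bounded color multiplicity.
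The hard part comes afterwards, since an automorphism of the poset need not be induced by a permutation of the clique.
They resolve it with a criterion on Venn diagrams, a lemma that violations of the criterion have small witnesses, an adaptive search for the witnesses, and a second tower of permutation groups.
This method is developed further in~\cite{AH-T}, which treats all $T$-graphs, and in~\cite{AH-sets}.
Arvind, Nedela, Ponomarenko and Zeman~\cite{ANPZ} gave an independent proof for $T$-graphs.
It rests on an analysis of the two-dimensional Weisfeiler--Leman coloring and on a new group-theoretic algorithm for higher-order hypergraphs.

We show that the central clique needs no separate treatment.
Once twins are merged, it has an explicit invariant coloring of multiplicity at most $d!$, and so it can be included in the graph handed to the classical algorithm.
The reduction involves no groups and no iterated refinement, and its only subroutines are classical ones that \cite{AH} also uses.

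The central clique and its chains of attachments are due to Chaplick, T\"opfer, Voborn\'{\i}k and Zeman~\cite{CTVZ}.
From \cite{AH} we take the loop over maximal cliques, the comparison of components as interval graphs, the rigidity of a chain of attachments, and the grouping of clique vertices into Venn cells.
The step that appears to be new is the coloring of these cells (Lemma~\ref{lem:mult}).
Its closest relatives are the antichain witnesses of \cite{AH} and a bound in \cite{ANPZ} on the number of twin classes of one color class relative to one other color class.

\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:basic} states the classical tools and derives the property of $S_d$-graphs that we need.
\item Section~\ref{sec:main} gives the reduction and completes the proof of the main result (Theorem~\ref{thm:main}).
\item Section~\ref{sec:T} is a supplement on which the main proof does not depend. It reproves the result of \cite{AH-T,ANPZ} for $T$-graphs (Theorem~\ref{thm:T}).
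\end{itemize}

\section{$S_d$-graphs and their attachments}\label{sec:basic}

We assume $d\ge2$, since every $S_1$-graph is an $S_2$-graph.
The open and closed neighborhoods of a vertex $v$ are $N(v)$ and $N[v]$, and $u,v$ are \emph{twins} if $N[u]=N[v]$.
Components are identified with their vertex sets.
A \emph{chain} is a family of sets linearly ordered by inclusion.
We repeatedly use that \emph{a member of a given chain is determined by its size}.

The main proof relies on the following classical results.

\begin{prop}\label{prop:classic}~
\begin{enumerate}
\item[(a)] Pairwise intersecting subtrees of a tree have a common node (see \cite{Golumbic}).
\item[(b)] An $n$-vertex chordal graph has at most $n$ maximal cliques, and they can be listed in polynomial time (see \cite{Golumbic}).
\item[(c)] Interval graphs can be recognized~\cite{BL} and tested for isomorphism~\cite{LB} in polynomial time.
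\end{enumerate}
\end{prop}

Part (c) covers colored graphs too.
Indeed, number by $1,2,\dots$ the multisets of colors that occur on twin classes of the two graphs, and replace each class by an uncolored class of twins whose size is its number.

\begin{theorem}[Babai~\cite{Babai79}; Furst, Hopcroft and Luks~\cite{FHL}]\label{thm:bcm}
Isomorphism of graphs of color multiplicity at most $b$ can be tested in \textbf{FPT}-time parameterized by~$b$.
\end{theorem}

Let $C\subseteq V(G)$.
The \emph{attachment} of a vertex $v\notin C$ is $A(v)=N(v)\cap C$.
The \emph{profile} of a component $X$ of $G-C$ is the family $\cA(X)=\{A(v):v\in X\}$.
We call $C$ \emph{admissible} if every profile is a chain.
The next two lemmas are essentially the easy direction of the characterization of $S_d$-graphs in~\cite{CTVZ}.

\begin{lem}\label{lem:path}
Let $G$ be represented in a tree $R$, let $K$ be a set of vertices whose subtrees all contain a node~$t$, and let $P$ be a path of $R$ starting at~$t$.
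Then the sets $N[v]\cap K$, over all $v$ such that $R_v$ meets $P$, form a chain.
\end{lem}

\begin{proof}
Let $p$ be the first node of $P$ in $R_v$.
Every path from $t$ to $R_v$ passes through $p$, so $N[v]\cap K=\{c\in K:p\in R_c\}$.
This set can only shrink as $p$ moves along $P$ away from~$t$.
\end{proof}

\begin{lem}\label{lem:center}
Every $S_d$-graph $G$ has a maximal clique $C$ and chains $\cA_1,\dots,\cA_d$ such that $G-C$ is an interval graph and every profile is contained in some~$\cA_i$.
\end{lem}

\begin{proof}
Represent $G$ in a subdivision of $S_d$, and extend the set of vertices whose subtrees contain the center to a maximal clique~$C$.
Then $G-C$ is represented in a disjoint union of paths, so it is an interval graph.
The subtrees of $C$ have a common node $t$, which by maximality lies in no other subtree.
The subtrees of a component of $G-C$ have a connected union avoiding both $t$ and the center.
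This union therefore lies on one of the $d$ paths from $t$ to the leaves.
Apply Lemma~\ref{lem:path} to each of these paths, with $K=C$.
\end{proof}

\section{Isomorphism of $S_d$-graphs parameterized by $d$}\label{sec:main}

We encode a graph with an admissible set by a graph with three layers.
We then check that the encoding loses nothing, and that its color classes are small.

\begin{proc}\label{proc:sk}
Given a graph $G$ and an admissible set $C$, define the following.
\begin{itemize}
\item For a component $X$ of $G-C$, let $X^\circ$ be the graph $G[X]$ with the number $|A(v)|$ appended to the color of each vertex~$v$.
The \emph{type} of $X$ is the isomorphism class of~$X^\circ$.
\item The \emph{cells} are the classes into which the twin relation of $G$ divides~$C$.
Every attachment is a union of cells.
The \emph{signature} of a cell $Z$ is the multiset of sizes of the inclusion-minimal sets among the attachments containing~$Z$.
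\end{itemize}
The \emph{skeleton} $\Sk(G,C)$ has three layers of vertices, which use disjoint sets of colors:
\begin{enumerate}
\item one vertex for each cell, colored by its signature and the multiset of colors of its elements;
\item one vertex for each distinct attachment, colored by its size;
\item one vertex for each distinct profile, colored by the multiset of types of the components having this profile.
\end{enumerate}
Join each attachment to the cells it contains and to the profiles it belongs to.
Join two cells if their elements are adjacent in~$G$ (if $C$ is a clique, they always are).
\end{proc}

For an example, take a clique $C=\{a,\dots,h\}$ and nine one-vertex components with attachments $a$, $b$, $e$, $f$, $abc$, $cef$, $abcd$, $cdef$ and~$C$.
The cells $\{c\}$ and $\{d\}$ have signatures $\{3,3\}$ and $\{4,4\}$.
If $cef$ is replaced by $def$, both signatures become $\{3,4\}$.
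These two graphs are used in \cite{AH} to show that the poset of components does not determine the graph.

\subsection{Recovering a graph from its skeleton}

\begin{lem}\label{lem:recover}
Let $C$ and $D$ be admissible sets of graphs $G$ and $H$.
Some isomorphism from $G$ to $H$ maps $C$ onto $D$ if and only if $\Sk(G,C)\simeq\Sk(H,D)$.
\end{lem}

\begin{proof}
The forward direction holds because Procedure~\ref{proc:sk} makes no choices.

Conversely, let $\varphi$ be an isomorphism of the skeletons.
Map each cell $Z$ onto $\varphi(Z)$ by any color-preserving bijection.
Since cells consist of twins, this gives an isomorphism $f\colon G[C]\to H[D]$.
Every attachment $A$ is the union of the cells joined to it, so $f(A)=\varphi(A)$.

As $\varphi$ preserves the colors of profiles, there is a bijection $X\mapsto X'$ from the components of $G-C$ to those of $H-D$ that preserves types and satisfies $\cA(X')=\varphi(\cA(X))$.
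Extend $f$ to each $X$ by any isomorphism $X^\circ\to(X')^\circ$.
It remains to check the edges between $C$ and a vertex $v\in X$.
The sets $f(A(v))=\varphi(A(v))$ and $A(f(v))$ both belong to the chain $\cA(X')$, and both have size $|A(v)|$.
Hence they are equal.
\end{proof}

\subsection{Bounding the color multiplicity}

\begin{lem}\label{lem:mult}
If $C$ is as in Lemma~\ref{lem:center}, then $\Sk(G,C)$ has color multiplicity at most~$d!$.
\end{lem}

\begin{proof}
An attachment is determined by its size and the index $i$ of a chain $\cA_i$ containing it.
Likewise, a profile is determined by the sizes of its members, which can be read from its color, and the index of a chain containing it.
So each color occurs on at most $d$ attachments or profiles.

Now consider a cell $Z$ with signature $s_1\le\dots\le s_k$.
List the minimal attachments containing $Z$ as $A_1,\dots,A_k$ with $|A_j|=s_j$, and choose indices $i_j$ with $A_j\in\cA_{i_j}$.
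The sets $A_j$ are pairwise incomparable, so the indices are distinct.
Thus $k\le d$, and there are at most $d!$ possible sequences $(i_1,\dots,i_k)$.
Together with the signature, this sequence determines $A_1,\dots,A_k$.
These sets determine all attachments containing $Z$, namely those that contain some~$A_j$.
Finally, since $C$ is a clique, two vertices of $C$ lying in the same attachments are twins, so $Z$ itself is determined.
\end{proof}

\subsection{The resulting algorithm}

\begin{theorem}\label{thm:main}
Isomorphism of (colored) $S_d$-graphs, given without representations, can be tested in \textbf{FPT}-time parameterized by~$d$.
For $n$-vertex graphs it reduces, in polynomial time, to at most $n$ isomorphism tests of graphs with at most $2n$ vertices and color multiplicity at most~$d!$.
\end{theorem}

\begin{proof}
Call a maximal clique \emph{good} if it is admissible, its removal leaves an interval graph, and its skeleton has color multiplicity at most~$d!$.
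By Proposition~\ref{prop:classic}, we can list the good cliques of the input graphs $G$ and $H$ and build their skeletons in polynomial time.
Here the types receive common names in both graphs through pairwise comparison of the interval graphs~$X^\circ$.
The skeleton of a clique $C$ has at most $|C|+2(n-|C|)\le 2n$ vertices.

By Lemmas~\ref{lem:center} and~\ref{lem:mult}, $G$ has a good clique; fix any good clique~$C$.
For each good clique $D$ of $H$, test whether $\Sk(G,C)\simeq\Sk(H,D)$ by Theorem~\ref{thm:bcm}.
If a test succeeds, then $G\simeq H$ by Lemma~\ref{lem:recover}.
Conversely, if $f\colon G\to H$ is an isomorphism, then $D=f(C)$ is good and its test succeeds.
\end{proof}

The companion result of \cite{AH} on automorphisms follows by a standard argument~\cite{Mathon}.

\begin{cor}
Generators of the automorphism group of an $S_d$-graph can be computed in \textbf{FPT}-time parameterized by~$d$.
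\end{cor}

\begin{proof}
By giving vertices private colors, Theorem~\ref{thm:main} decides whether a partial injection extends to an automorphism, and then finds an extension one vertex at a time.
Let the vertices be $v_1,\dots,v_n$.
For all $i\le j$, find an automorphism fixing $v_1,\dots,v_{i-1}$ and sending $v_i$ to $v_j$, if there is one.
These are coset representatives along the chain of pointwise stabilizers, so they generate the group.
\end{proof}

\begin{remark}\label{rem:time}
Applying Theorem~\ref{thm:bcm} with $b=d!$ gives a worse dependence on $d$ than the factor $d!^{\mathcal O(d)}$ estimated in~\cite{AH}.
A different final call gives a better one.
Arvind, Das, K\"obler and Toda~\cite{ADKT} test isomorphism of hypergraphs of size $m$ with vertex color classes of size at most $b$ in time $2^{\mathcal O(b)}m^{\mathcal O(1)}$.
Require of a good clique also that it has at most $d$ attachments of each size, as the clique of Lemma~\ref{lem:center} does.
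As hypergraph vertices, take the attachments and one marker of each color used on cells or profiles.
Turn each cell and each profile into a hyperedge consisting of its marker and the attachments joined to it.
This hypergraph encodes the skeleton and has $b\le d$.
The total time becomes $2^{\mathcal O(d)}n^{\mathcal O(1)}$; we do not estimate the exponent of~$n$.
\end{remark}

\section{Extending the reduction to $T$-graphs}\label{sec:T}

For $T$-graphs we replace the central clique by an isomorphism-invariant admissible set.
Let $G$ be represented in a tree $R$ with at most $\ell$ leaves, where $\ell\ge2$.
Then $R$ has at most $\ell-2$ \emph{branching nodes}, that is, nodes of degree at least three.
For $X\subseteq V(G)$ put $R_X=\bigcup_{v\in X}R_v$, $N[X]=\bigcup_{v\in X}N[v]$ and $N(X)=N[X]\setminus X$.
Two sets $X,Y$ \emph{touch} if $X$ meets~$N[Y]$.

A \emph{side} is a nonempty connected set $X$ such that $G-N(X)$ has another component $X^*$ with $N(X^*)=N(X)$ and $|X^*|\ge|X|$.
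The path of $R$ joining the disjoint subtrees $R_X$ and $R_{X^*}$ lies in the subtree of every vertex of $N(X)$.
Hence $N(X)$ is a clique, and it equals $N(x)\cap N(x^*)$ for any $x\in X$ and $x^*\in X^*$ whose subtrees contain the ends of this path.
So all sides can be listed in polynomial time by trying all pairs $x,x^*$.
A side $X$ is \emph{flat} if the sets $N(v)\cap N(X)$, $v\in X$, form a chain.

Parts (a) and (b) below describe a canonical tree-decomposition into cliques; such decompositions are also constructed by Jacobs and Knappe~\cite{JK}.
The counting of branching nodes in (c) is as in~\cite{ANPZ}.

\begin{lem}\label{lem:sides}~
\begin{enumerate}
\item[(a)] If two sides touch, then one contains the other.
\item[(b)] Let $Y$ be a side or $V(G)$, and let $K(Y)$ be obtained from $N[Y]$ by deleting all sides properly contained in~$Y$. Then $K(Y)$ is a clique, possibly empty.
\item[(c)] There are at most $\ell-2$ non-flat sides of any given size.
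\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that sides $X,Y$ touch and neither contains the other.
By connectivity there are $x\in X\cap N(Y)$ and $y\in Y\cap N(X)$.
The clique $N(Y)$ lies in $N[x]$, so it misses~$X^*$.
The connected set $X^*\cup\{y\}$ thus avoids $N(Y)$ and lies in~$Y$.
Hence $|Y|>|X^*|\ge|X|$.
By symmetry $|X|>|Y|$, a contradiction.

(b) Suppose that distinct $u,v\in K(Y)$ are non-adjacent, and let $S$ be a minimal set separating them.
The components of $G-S$ containing $u$ and $v$ both have neighborhood $S$, so one of them, say $X\ni u$, is a side.
As $u\in K(Y)$, the side $X$ touches $Y$ and is not properly contained in it.
Then $Y\ne V(G)$, and $Y\subseteq X$ by~(a).
This gives $v\in N[X]=X\cup S$, a contradiction.

(c) Let $Y$ be a side such that $R_Y$ contains no branching node.
Then $R_Y$ is a path, and the path to $R_{Y^*}$ leaves it at an end~$t$.
So $Y$ is flat by Lemma~\ref{lem:path} with $K=N(Y)$.
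By (a), distinct sides $Y$ of equal size have disjoint subtrees $R_Y$, and the bound follows.
\end{proof}

Let $C$ be the set of vertices lying in no flat side.
By (a), the components of $G-C$ are the maximal flat sides, so $C$ is admissible.
The \emph{home} of a cell or a component is the smallest non-flat side containing it, or $V(G)$ if there is none.
The \emph{traces} of a home $Y$ are the sets $N[v]\cap K(Y)$ for $v\in V(G)$.
The \emph{refined skeleton} of $G$ is $\Sk(G,C)$ with the following data appended to the colors:
\begin{itemize}
\item for a cell, the size of its home $Y$ and the multiset of sizes of the minimal sets among the traces of $Y$ containing the cell;
\item for an attachment or a profile, the least size of the home of a component from which it arises.
\end{itemize}
Neither $C$ nor these data depend on any choice.
By Lemma~\ref{lem:recover}, two chordal graphs are therefore isomorphic if and only if their refined skeletons are.

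\begin{lem}\label{lem:multT}
The refined skeleton of $G$ has color multiplicity at most $2\ell\cdot\ell!$.
\end{lem}

\begin{proof}
A color specifies the size of a home, and by Lemma~\ref{lem:sides}(c) at most $\ell$ homes have that size.
It thus suffices to show that the cells and components with a fixed home $Y$ give rise to at most $2\cdot\ell!$ vertices of one color.
Let $t$ be a node common to the subtrees of the clique $K=K(Y)$, and cover $R$ by $\ell$ paths from $t$ to leaves.
By Lemma~\ref{lem:path}, these paths give $\ell$ chains covering the traces of~$Y$.

A side $X$ containing a vertex also contains its twins, because every vertex of $N(X)$ has a neighbor in $X^*$ and no vertex of $X$ has one.
So a cell with home $Y$ meets no side properly contained in $Y$, and lies in~$K$.
It is determined by the traces containing it, since these determine the closed neighborhood of its elements.
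The count in Lemma~\ref{lem:mult}, with traces in place of attachments, gives at most $\ell!$ such cells of one color.

Let $X$ be a component with home $Y$, so $X\cap K=\emptyset$.
A side meeting $N(X)$ properly contains $X$ by Lemma~\ref{lem:sides}(a), hence is not flat, and hence contains~$Y$.
Therefore $N(X)\subseteq K$, and the attachment of each $v\in X$ is the trace $N[v]\cap K$.
This gives at most $\ell$ attachments of one size.
The subtrees $R_X$ of the components are disjoint, so at most $\ell-1$ of them contain $t$ or a branching node.
Every other one lies on one of our paths, and the profile of its component lies in the corresponding chain.
As in Lemma~\ref{lem:mult}, each chain contains at most one profile of a given color.
This gives at most $2\ell-1\le2\cdot\ell!$ profiles of one color.
\end{proof}

\begin{theorem}\label{thm:T}
Isomorphism of (colored) $T$-graphs, given without representations, can be tested in \textbf{FPT}-time parameterized by the number $\ell$ of leaves of~$T$.
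\end{theorem}

\begin{proof}
For each input graph, compute the set $C$ and the graphs $X^\circ$, and repeat this on every~$X^\circ$.
Each $X^\circ$ is a $T$-graph with at most half as many vertices as the graph it came from, so we obtain $\mathcal O(n\log n)$ graphs in total.
Compare all pairs of them, in increasing order of the size of the larger member.
When a pair is reached, the graphs $X^\circ$ of both its members have already been compared, so the two refined skeletons can be built.
By Lemma~\ref{lem:multT}, one application of Theorem~\ref{thm:bcm} with $b=2\ell\cdot\ell!$ decides the pair.
\end{proof}

\section{Conclusions}

Isomorphism of $S_d$-graphs, and more generally of $T$-graphs, reduces by elementary means to isomorphism of graphs of bounded color multiplicity.
Group theory enters the \textbf{FPT} algorithms only through the classical Theorem~\ref{thm:bcm}.
We do not settle the question from \cite{AH} of whether $S_d$-graphs have a purely combinatorial \textbf{FPT}-time isomorphism test, but any such test for bounded color multiplicity would now provide one.
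It would also be interesting to extend the single-exponential bound of Remark~\ref{rem:time} to $T$-graphs.

\end{document}
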